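\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\tsr}{\operatorname{tsr}}
\newcommand{\ocap}{\operatorname{cap}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\supp}{\operatorname{supp}}

\title[Stable rank without centrality or towers]{Stable rank for large
subalgebras and for crossed products without Rokhlin towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the stable rank of a finite simple unital C*-algebra can be
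computed modulo elements which are arbitrarily small in the Cuntz order.
It follows that $\tsr(A)\le\tsr(B)$ whenever $B$ is a large subalgebra
of~$A$. This removes centrality and separability from a theorem of Archey
and Phillips, and extends it to every value of the stable rank.
We then show that a minimal topologically free action of a countable
amenable group has a crossed product of stable rank one as soon as it has
Cuntz comparison of open sets. Thus freeness and the uniform Rokhlin
property can both be dropped from a theorem of Li and Niu.
We also prove the required comparison for supramenable groups.
In particular, a simple crossed product $C^*(G,X)$ has stable rank one if
$G$ has subexponential growth and $X$ is any compact Hausdorff space, or
if $G$ is amenable and $X$ is a finite dimensional compact metric space.
\end{abstract}

\maketitle

\section{Introduction}

Phillips defined large subalgebras in~\cite{Ph} in order to study a simple
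C*-algebra through a more tractable subalgebra. Archey and Phillips proved
(Theorem~6.3 of~\cite{AP}) that an infinite dimensional simple separable
unital C*-algebra has stable rank one if it has a \emph{centrally} large
subalgebra of stable rank one. Centrality is an additional approximate
commutation relation. We show that it is not needed, and that the value
one plays no special role: for every large subalgebra $B\subset A$ we have
\[
\tsr(A)\le\tsr(B)
\]
(Theorem~\ref{T_Large}). This comes from a criterion which mentions no
subalgebra (Theorem~\ref{T_Crit}). For stable rank one, it says that in a
finite simple unital C*-algebra it is enough to approximate each element
by the sum of an invertible element and an element which is as small as we
like in the Cuntz order.

The criterion also applies to crossed products in which no suitable large
subalgebra is known. Let a countable amenable group $G$ act minimally and
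topologically freely on a compact Hausdorff space~$X$. These are exactly
the conditions for $C^*(G,X)$ to be simple~\cite{AS}. We prove
(Theorem~\ref{T_CP}) that $C^*(G,X)$ has stable rank one in each of three
cases. The first is that $G$ is supramenable, for example of
subexponential growth, with no condition on~$X$. The second is that the
action has a finite dimensional metrizable topologically free factor, with
no condition on~$G$. The third is that the action has Cuntz comparison of
open sets (COS) in the sense of Niu~\cite{Niu}. We do not settle the case
of an arbitrary amenable group acting on an arbitrary space, but we reduce
it to a comparison problem (Question~\ref{Q}).

Here is the closest earlier work known to us.
\begin{itemize}
\item
Minimal homeomorphisms of spaces which map onto the Cantor set are treated
in Theorem~7.1 of~\cite{AP}. The case of all minimal homeomorphisms of
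infinite compact metric spaces, conjectured there, is due to Alboiu and
Lutley~\cite{AL}.
\item
Li and Niu~\cite{LN} obtained stable rank one for free minimal actions
which have both COS and the uniform Rokhlin property (URP). This covers
$\Z^d$ and, by work of Naryshkin~\cite{Nr2}, further groups, including all
infinite abelian ones. As far as we know, it is open whether all free
minimal actions have the URP (see~\cite{Va}). For topologically free
actions the URP can fail (Example~\ref{E_Allo}).
\item
Elliott, Li, Niu, and Wang~\cite{ELNW} extended the theorem of~\cite{LN}
to noncommutative coefficients, again assuming a Rokhlin property and COS.
They also proved permanence of stable rank one under weak tracial
approximation. That result assumes approximate commutation and strict
comparison.
\item
Dynamical comparison is known for minimal actions of groups of polynomial
growth~\cite{Nr1}. On zero dimensional spaces it was proved for groups of
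subexponential growth in~\cite{DZ}, and for all amenable groups by Glasner
and Liu~\cite{GL}. The latter deduce Jiang--Su stability, which implies
stable rank one, for \emph{free} minimal actions on finite dimensional
spaces.
\end{itemize}

Our substitute for the URP is Theorem~\ref{T_Cut}. It says that every
infinite minimal system of an amenable group splits, off a set of small
measure, into small pieces between which a given finite subset of the group
makes no transitions. The pieces need not be towers, and the action need
not be free in any sense. The other new dynamical result is
Theorem~\ref{T_Supra}, a comparison theorem for supramenable groups with no
hypothesis on dimension. The theorem of~\cite{GL} is used only in the
finite dimensional case.

Section~\ref{S_Lem} contains four lemmas on left invertible matrices, and
Section~\ref{S_Large} contains the criterion and the theorem on large
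subalgebras. Sections \ref{S_Div} and~\ref{S_Cut} construct the
decomposition of a minimal system. Comparison is treated in
Section~\ref{S_Comp}, and crossed products in Section~\ref{S_CP}.

For a C*-algebra $A$, its positive cone is $A_+$, and $A^n$ is the space of
columns $M_{n,1}(A)$. Block diagonal sums of rectangular matrices are
written $a\oplus b$. A unital algebra is finite if all its isometries are
unitary. By definition~\cite{Rf}, $\tsr(A)\le n$ means that the left
invertible columns are dense in~$A^n$. Supports of functions are closed,
measures on compact spaces are Radon, and $e$ is the identity of~$G$.

\section{Cuntz comparison and left invertible matrices}\label{S_Lem}

In this section $A$ is a unital C*-algebra. For $a,b\in A_+$, we write
$a\precsim b$ if $a$ is a limit of elements $vbv^*$ with $v\in A$.
Section~1 of~\cite{Ph} lists the standard properties of this relation.

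\begin{dfn}
We let $L_{m,k}$ be the closure of the set of left invertible matrices in
$M_{m,k}(A)$.
\end{dfn}

Thus $\tsr(A)\le n$ if and only if $L_{n,1}=A^n$. We have
$L_{l,m}L_{m,k}\subset L_{l,k}$, and $L_{m,m}$ contains all invertible and
all selfadjoint elements of $M_m(A)$.

\begin{lem}\label{L_Schur}
If $a\in A^n$ and $a\oplus1\in L_{n+1,2}$, then $a\in L_{n,1}$.
\end{lem}

\begin{proof}
Let $\left(\begin{smallmatrix}a_j&x_j\\y_j&t_j\end{smallmatrix}\right)$ be
left invertible and converge to $a\oplus1$. For large $j$, the element
$t_j$ is invertible, and
\[
\begin{pmatrix}a_j&x_j\\y_j&t_j\end{pmatrix}
\begin{pmatrix}1\\-t_j^{-1}y_j\end{pmatrix}
=\begin{pmatrix}a_j-x_jt_j^{-1}y_j\\0\end{pmatrix}
\]
is left invertible. So the columns $a_j-x_jt_j^{-1}y_j$ are left
invertible, and they converge to~$a$.
\end{proof}

\begin{lem}\label{L_Factor}
If $c\in A^n$, $z\in A_+$, and $c^*c\precsim z$, then $c$ is a limit of
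columns $xzy$ with $x\in A^n$ and $y\in A$.
\end{lem}

\begin{proof}
We have $c=\lim_{j\to\infty}c\,(c^*c+\frac1j)^{-1}c^*c$. For each fixed
$j$, approximate the last factor $c^*c$ by an element $vzv^*$.
\end{proof}

The next lemma is a version for columns of R{\o}rdam's reduction to two
sided zero divisors (Section~3 of~\cite{Ro}).

\begin{lem}\label{L_Room}
Suppose $A$ is simple and finite. Let $a\in A^n$ fail to be left
invertible, and let $\kappa>0$. Then there is a unitary $u\in M_n(A)$ such
that, with $b=ua$ and with $b_1$ the first entry of~$b$, the spectrum of
$b^*b+b_1b_1^*$ meets $[0,\kappa)$.
\end{lem}

\begin{proof}
The element $a^*a$ is not invertible. Neither is $aa^*$. Indeed, otherwise
$v=(aa^*)^{-1/2}a$ would satisfy $vv^*=1_n$. Its first entry would then be
unitary by finiteness, so that $v$ and $a$ would be left invertible.

Represent $A$ irreducibly, hence faithfully, on a Hilbert space~$H$. There
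are unit vectors $\xi\in H$ and $\zeta\in H^n$ with
$\|a\xi\|^2+\|a^*\zeta\|^2<\kappa$. Kadison's transitivity theorem gives a
unitary $u\in M_n(A)$ with $u\zeta=(\xi,0,\ldots,0)$. Then
$\|b\xi\|=\|a\xi\|$ and $b_1^*\xi=a^*\zeta$, so
$\langle(b^*b+b_1b_1^*)\xi,\xi\rangle<\kappa$.
\end{proof}

In the last lemma, the summands must be small individually, but there is no
bound on their number.

\begin{lem}\label{L_Pieces}
Let $d,w\in A_+$ satisfy $dw=0$. Let $b_1,\ldots,b_q\in A$ satisfy
$db_i=b_id=b_i$ and $b_i^*b_i\precsim w$ for all $i$, and $b_ib_j=0$ for
$i\ne j$. Then $b_1+\cdots+b_q\in L_{1,1}$.
\end{lem}

\begin{proof}
For $x,y\in A$, the elements $dxw^{1/2}$ and $w^{1/2}yd$ have square zero.
Hence
\[
d^2+d^2xwyd^2=d\,(1+dxw^{1/2})(1+w^{1/2}yd)\,d\in L_{1,1}.
\]
By Lemma~\ref{L_Factor}, it follows that $d^2+tb_i\in L_{1,1}$ for all $i$
and all $t>0$. Therefore
\[
t^{-1}d^{2q}+\sum_{i=1}^qb_i=t^{-1}\prod_{i=1}^q(d^2+tb_i)\in L_{1,1}.
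\]
Let $t\to\infty$.
\end{proof}

\section{Large subalgebras and stable rank}\label{S_Large}

We first prove the criterion. The small error is absorbed in a new matrix
coordinate, which is then rotated into an approximate kernel of the given
element. Since the error is never positioned inside~$A$, no commutation
relation is required.

\begin{thm}\label{T_Crit}
Let $A$ be a finite simple unital C*-algebra, and let $n\in\N$. Then
$\tsr(A)\le n$ if and only if, for every $z\in A_+\setminus\{0\}$, the set
\[
\big\{b+c\colon b,c\in A^n,\ b\text{ is left invertible, and }
c^*c\precsim z\big\}
\]
is dense in $A^n$.
\end{thm}

\begin{proof}
The condition is clearly necessary. Assume that it holds. We claim that if
$d\in A_+$, and $dz=0$ for some $z\in A_+\setminus\{0\}$, then
\begin{equation}\label{Eq_Stab}
a\oplus d^2\in L_{n+1,2}\qquad\text{for all }a\in A^n.
\end{equation}
By the hypothesis and Lemma~\ref{L_Factor}, it suffices to consider
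$a=b+xzy$ with $b$ left invertible. The claim then follows from the
identity
\[
a\oplus d^2=(1_n\oplus d)
\begin{pmatrix}1_n&xz^{1/2}\\0&1\end{pmatrix}(b\oplus1)
\begin{pmatrix}1&0\\z^{1/2}y&1\end{pmatrix}(1\oplus d).
\]

Now suppose $a\in A^n$ is not left invertible, and let $\kappa>0$. Take
$b=ua$ as in Lemma~\ref{L_Room}, and set $h=b^*b+b_1b_1^*$. For
$j=1,2,3,4$, let $f_j\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$
on $[0,j\kappa]$, and equal to $1$ on $[(j+1)\kappa,\infty)$. Set
\[
d_j=f_j(h),\qquad D_j=d_j\oplus1_{n-1},\qquad
\iota=(1,0,\ldots,0)^{\mathrm t}\in A^n,\qquad k=D_3(b-\iota)d_3.
\]
The element $(\kappa-h)_+$ is nonzero and is annihilated by~$d_1$. With
$p=1-d_1^2$, the relation~(\ref{Eq_Stab}) therefore gives
\[
T=(\iota+k)\oplus d_1^2=(\iota\oplus1)+(k\oplus0)-(0\oplus p)\in L_{n+1,2}.
\]

Set $s=(1-d_2^2)^{1/2}$ and
$\rho=\left(\begin{smallmatrix}d_2&s\\s&-d_2\end{smallmatrix}\right)$.
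Then $\rho$ is a selfadjoint unitary. Let $R\in M_{n+1}(A)$ act as $\rho$
on the first and last coordinates and as the identity on the others. We
have $R(\iota\oplus1)=(\iota\oplus1)\rho$, and
\[
d_2d_3=d_3,\qquad sd_3=0,\qquad d_2p=0,\qquad sp=p.
\]
Consequently
\[
R(\iota\oplus1)\rho=\iota\oplus1,\qquad R(k\oplus0)\rho=k\oplus0,\qquad
R(0\oplus p)\rho=\iota p\oplus0.
\]
So $RT\rho=(\iota d_1^2+k)\oplus1$, and Lemma~\ref{L_Schur} shows that
$\iota d_1^2+k\in L_{n,1}$. Since $d_1d_4=d_3d_4=d_4$, we get
\[
D_4bd_4=D_4(\iota d_1^2+k)d_4\in L_{n,1}.
\]
Finally, $b^*b\le h$, $b_1b_1^*\le h$, and
$\|(1-d_4)h(1-d_4)\|\le5\kappa$, so
\[
\|b-D_4bd_4\|\le\|b(1-d_4)\|+\|(1-d_4)b_1\|\le2\sqrt{5\kappa}.
\]
Thus $a=u^*b$ is within $2\sqrt{5\kappa}$ of $L_{n,1}$. As $\kappa$ is
arbitrary, $a\in L_{n,1}$.
\end{proof}

\begin{dfn}[Definition~4.1 of~\cite{Ph}]\label{D_Large}
A unital subalgebra $B$ of an infinite dimensional simple unital
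C*-algebra $A$ is \emph{large} if, given $a_1,\ldots,a_m\in A$, $\ep>0$,
$x\in A_+$ of norm one, and $y\in B_+\setminus\{0\}$, one can find
$c_1,\ldots,c_m\in A$ and a positive contraction $g\in B$ such that:
\begin{enumerate}
\item $\|c_j-a_j\|<\ep$ and $(1-g)c_j\in B$ for all $j$.
\item $g\precsim x$ in $A$, and $g\precsim y$ in $B$.
\item $\|(1-g)x(1-g)\|>1-\ep$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{T_Large}
Let $A$ be an infinite dimensional simple unital C*-algebra, and let $B$ be
a large subalgebra of~$A$. Then $\tsr(A)\le\tsr(B)$.
\end{thm}

\begin{proof}
We may assume that $n=\tsr(B)$ is finite. Large subalgebras are simple
(Proposition~5.2 of~\cite{Ph}). An infinite simple unital C*-algebra has
two isometries with orthogonal ranges~\cite{Cz}, and hence has infinite
stable rank (Proposition~6.5 of~\cite{Rf}). So $B$ is finite. An algebra
with a finite large subalgebra is finite (Proposition~6.15 of~\cite{Ph}),
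so Theorem~\ref{T_Crit} applies to~$A$.

Let $a=(a_j)_j\in A^n$, let $z\in A_+\setminus\{0\}$, and let $\ep>0$.
Use Definition~\ref{D_Large} for $a_1^*,\ldots,a_n^*$, with $x=z/\|z\|$ and
$y=1$. The column $a'=(c_j^*)_j$ satisfies $\|a'-a\|<n\ep$. Write
$a'=a'(1-g)+a'g$. The first term is in $B^n$, so it is a limit of left
invertible columns. The second satisfies
$(a'g)^*(a'g)\le\|a'\|^2g^2\precsim z$. Hence $\tsr(A)\le n$.
\end{proof}

\section{Dividing a minimal system}\label{S_Div}

From now on, $G$ is a countably infinite amenable group acting on a
nonempty compact Hausdorff space~$X$. The letter $\mu$ always denotes an
invariant probability measure. For a Borel set $E\subset X$, a function $f$
on~$X$, and a nonempty finite set $\Omega\subset G$, put
\[
\ocap(E)=\sup_\mu\mu(E)\qquad\text{and}\qquad
(\Av_\Omega f)(x)=\frac1{|\Omega|}\sum_{g\in\Omega}f(gx).
\]
The aim of this section is to divide a minimal system into a prescribed
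number of small pieces with very small boundaries. We begin with standard
facts.

\begin{lem}\label{L_Std}\leavevmode
\begin{enumerate}
\item\label{Std1}
If $f$ is bounded and upper semicontinuous, and $\mu(f)<t$ for all $\mu$,
then $\Av_\Omega f<t$ everywhere whenever $\Omega$ is sufficiently left
invariant.
\item\label{Std2}
If $C$ is closed and $\mu(C)<t$ for all $\mu$, then $C$ has an open
neighborhood $V$ with $\ocap(\overline V)<t$.
\item\label{Std3}
Suppose the action is minimal and $X$ is infinite. If $U$ is a nonempty
open set, then $\inf_\mu\mu(U)>0$, and for each $m$ some nonempty open set
has $m$ disjoint translates contained in~$U$. Points have measure zero.
\end{enumerate}
\end{lem}

\begin{proof}
If (\ref{Std1}) failed, a weak* limit point of averages of point masses
would be an invariant measure with $\mu(f)\ge t$. For~(\ref{Std2}), the
functions $\mu\mapsto\mu(\overline V)$ are upper semicontinuous on a compact
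space and decrease to $\mu\mapsto\mu(C)$. For~(\ref{Std3}), finitely many
translates of $U$ cover~$X$, and every orbit meets $U$ in an infinite set.
\end{proof}

The next lemma rests on the principle, used by Lindenstrauss~\cite{Ln},
that a generic function cannot satisfy more equations along an orbit than
there are parameters. Here the same equation may recur many times. We deal
with this by observing that its parameters then recur just as often.

\begin{lem}\label{L_Level}
Suppose the action is minimal and $X$ is infinite. For every $\delta>0$
there is a continuous function $\theta\colon X\to[0,1]$ such that
$\ocap(\theta^{-1}(t))<\delta$ for all $t$.
\end{lem}

\begin{proof}
It suffices to find a real valued function. Choose a nonzero $w\in C(X)_+$
such that $W=\{w>0\}$ satisfies $\ocap(W)<\delta/4$. Choose a finite set
$K\subset G$ with $K^{-1}W=X$. Then
\[
p(x)=(w(kx))_{k\in K}\in\R^K
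\]
is nonzero for every $x$. Choose a nonempty finite set $\Omega\subset G$
with $|K\Omega|\le2|\Omega|$. Let $Q$ be a real polynomial on $\R^K$ of
degree $|\Omega|$ whose coefficients, one for each monomial of degree at
most $|\Omega|$, are algebraically independent over~$\mathbb Q$. Set
$\theta=Q\circ p$.

Fix $x\in X$ and $t\in\R$. Let $p_1,\ldots,p_m$ be the distinct values of
$p(gx)$ for those $g\in\Omega$ with $\theta(gx)=t$. Let $\nu_j$ be the
number of $g\in\Omega$ with $p(gx)=p_j$, and arrange that
$\nu_1\ge\cdots\ge\nu_m$.

We claim that at least $j-1$ distinct nonzero numbers occur among the
coordinates of $p_1,\ldots,p_j$. Suppose that $r$ such numbers occur, and
let $N$ be the number of coefficients of~$Q$. Since $j\le|\Omega|$,
polynomial interpolation shows that $Q(p_1)=t,\ldots,Q(p_j)=t$ are
independent linear equations for these coefficients. So $j$ of the
coefficients lie in the field generated by the other $N-j$, by $t$, and by
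those $r$ numbers. Comparing transcendence degrees gives
$N\le(N-j)+1+r$, which is the claim.

We can therefore choose, successively, distinct nonzero numbers
$v_2,\ldots,v_m$ such that $v_j$ is a coordinate of one of
$p_1,\ldots,p_j$. If $m\ge1$, also let $v_1$ be any nonzero coordinate
of~$p_1$. Set $\lambda(v)=|\{h\in K\Omega\colon w(hx)=v\}|$. If $v_j$ is
the $k$-th coordinate of $p_i$, with $i\le j$, then injectivity of
$g\mapsto kg$ gives $\lambda(v_j)\ge\nu_i\ge\nu_j$. Hence
\[
|\{g\in\Omega\colon\theta(gx)=t\}|=\sum_{j=1}^m\nu_j
\le2\sum_{v\ne0}\lambda(v)=2\,|\{h\in K\Omega\colon hx\in W\}|.
\]
Integrating in $x$, we get
$|\Omega|\,\mu(\theta^{-1}(t))\le2|K\Omega|\,\mu(W)$. Thus
$\ocap(\theta^{-1}(t))\le4\ocap(W)<\delta$.
\end{proof}

In the following statement it is essential that $q$ does not depend
on~$\ep$.

\begin{prp}\label{P_Div}
Suppose the action is minimal and $X$ is infinite. For all $q\in\N$ and
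$\ep>0$ there is a Borel partition $X=X_1\sqcup\cdots\sqcup X_q$ such that
$\ocap(X_i)\le2/q$ for all $i$ and
$\ocap(\partial X_1\cup\cdots\cup\partial X_q)\le\ep$.
\end{prp}

\begin{proof}
Set $\delta=\min(\ep,\frac12)/q$, and take $\theta$ from
Lemma~\ref{L_Level}. By Lemma~\ref{L_Std}(\ref{Std2}) and compactness,
$[0,1]$ is covered by the interiors of finitely many closed intervals $I$
with $\ocap(\theta^{-1}(I))<\delta$. Using a Lebesgue number and
Lemma~\ref{L_Std}(\ref{Std1}), we find $\kappa\in(0,\frac12)$ and a
nonempty finite set $K\subset G$ such that
\begin{equation}\label{Eq_Thin}
|\{k\in K\colon|\theta(kx)-t|\le2\kappa\}|\le\delta|K|
\qquad\text{for all }x\in X\text{ and }t\in\R.
\end{equation}
Call $\tau\in C(X)_+$ \emph{slow} if $|\tau(kx)-\tau(x)|<\kappa$ for all
$k\in K$ and $x\in X$. For such $\tau$, set
\[
N_\tau=\{|\theta-\tau|\le\kappa\}\qquad\text{and}\qquad
f_\tau=\min\big(1,\ \kappa^{-1}(\tau-\theta)_+\big).
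\]
Taking $t=\tau(x)$ in~(\ref{Eq_Thin}) and integrating, we get
$\ocap(N_\tau)\le\delta$.

We claim that if $0<t<1$, and $\tau_0$ is slow with $\mu(f_{\tau_0})<t$
for all $\mu$, then there is a slow function $\tau\ge\tau_0$ with
$t-\delta<\mu(f_\tau)<t$ for all $\mu$.

Suppose $\tau_n$ is slow and $f_n=f_{\tau_n}$ satisfies $\mu(f_n)<t$ for
all $\mu$. Choose $K_n$ with $\Av_{K_n}f_n\le t$, and set
\[
\rho_n=\Av_{\Omega_n}(t-\Av_{K_n}f_n)\qquad\text{and}\qquad
\tau_{n+1}=\tau_n+\tfrac\kappa2\rho_n.
\]
Here $\Omega_n$ is taken so nearly right invariant that $\tau_{n+1}$ is slow
and $|\rho_n(kx)-\rho_n(x)|\le2^{-n}$ for all $k\in K_n$ and $x\in X$. We
have
\[
0\le\rho_n\le1,\qquad\mu(\rho_n)=t-\mu(f_n),\qquad
f_n\le f_{n+1}\le f_n+\tfrac12\rho_n.
\]
So $\mu(f_{n+1})<t$, the construction continues, and $\mu(\rho_n)$ is
nonincreasing in~$n$. By invariance of $\mu$,
\[
\mu\big(\rho_n(1-f_n)\big)
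\ge\mu\big(\rho_n(1-\Av_{K_n}f_n)\big)-2^{-n}
\ge(1-t)\mu(\rho_n)-2^{-n}.
\]
At points where $f_n<1$, we have $\tau_n<1+\kappa$ and so
$\tau_{n+1}\le2$. Therefore
\[
\tfrac\kappa2\rho_n(1-f_n)\le\min(\tau_{n+1},2)-\min(\tau_n,2)
\]
everywhere. Summing over $n\ge0$ gives
$(1-t)\sum_n\mu(\rho_n)\le4/\kappa+2$. Since the terms are nonincreasing,
$\mu(\rho_n)\to0$ uniformly in~$\mu$. So $\tau=\tau_n$ works for
large~$n$.

Starting from the zero function, apply the claim with
$t=1/q,\ldots,(q-1)/q$ in turn, obtaining slow functions
$\tau^{(1)}\le\cdots\le\tau^{(q-1)}$. Set $E_0=\varnothing$, $E_q=X$, and
$E_i=\{\theta<\tau^{(i)}\}$ for $0<i<q$. The functions $1_{E_i}$ and
$f_{\tau^{(i)}}$ agree off $N_{\tau^{(i)}}$, and
$f_{\tau^{(i)}}\le1_{E_i}$. So $|\mu(E_i)-i/q|\le\delta$. The sets
$X_i=E_i\setminus E_{i-1}$ thus satisfy
$\ocap(X_i)\le1/q+2\delta\le2/q$. Their boundaries lie in
$\bigcup_iN_{\tau^{(i)}}$, which has capacity at most $q\delta\le\ep$.
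\end{proof}

\section{A replacement for Rokhlin towers}\label{S_Cut}

We now make the pieces almost invariant. The construction is modelled on
the greedy tiling of Ornstein and Weiss~\cite{OW}. Without freeness,
however, tiles laid at the same stage cannot be kept apart, and a union of
F{\o}lner sets need not be a F{\o}lner set. We therefore replace each tile
by the solution of a minimal cut problem. Such solutions behave well under
unions.

Fix a finite set $F\subset G$. For finite $E\subset G$ and Borel
$P\subset X$, define
\[
\per(E)=|\{(s,g)\in F\times E\colon sg\notin E\}|\qquad\text{and}\qquad
\per_\mu(P)=\sum_{s\in F}\mu(P\setminus s^{-1}P).
\]
Then $\per(Eh)=\per(E)$ for $h\in G$. Checking one pair $(s,g)$ at a time
gives the familiar inequality
\begin{equation}\label{Eq_Submod}
\per(E\cup E')+\per(E\cap E')\le\per(E)+\per(E').
\end{equation}

\begin{lem}\label{L_Cut}
Let $S\subset G$ be finite and nonempty, with a fixed ordering of its
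subsets. Let $\Lambda>0$, and let $B,R\subset X$ be Borel sets. For $x\in X$
and finite $E\subset G$, set
\[
J_x(E)=\Lambda\per(E)-|\{g\in E\colon gx\in R\}|.
\]
Let $E(x)$ be the first minimizer of $J_x$ among the subsets of~$S$, and
let $P=\{gx\colon x\in B,\ g\in E(x)\}$. Then $P$ is Borel, and:
\begin{enumerate}
\item\label{Cut1}
$|\{g\in S\colon gx\in R\setminus P\}|\le\Lambda\per(S)$ for all $x\in B$.
\item\label{Cut2}
$\Lambda\per_\mu(P)\le\mu(P\cap R)$ for all $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $x\mapsto E(x)$ is Borel with finite range, so $P$ is Borel. The
inequality $J_x(E(x))\le J_x(S)$ shows that at most $\Lambda\per(S)$
elements $g\in S\setminus E(x)$ satisfy $gx\in R$. This
gives~(\ref{Cut1}).

For~(\ref{Cut2}), fix $x\in X$, and for $h\in G$ set $E_h=E(hx)h$. Since
$J_x(Eh)=J_{hx}(E)$, the set $E_h$ minimizes $J_x$ among its own subsets.
By~(\ref{Eq_Submod}), every finite set $E\subset G$ therefore satisfies
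\[
J_x(E\cup E_h)\le J_x(E)+J_x(E_h)-J_x(E\cap E_h)\le J_x(E).
\]
It follows that $J_x\le0$ on all finite unions of sets~$E_h$. Given a finite
set $\Omega\subset G$, apply this to
\[
H=\bigcup\{E_h\colon h\in S^{-1}\Omega,\ hx\in B\}.
\]
The definition of $P$ gives
\[
\{g\in\Omega\colon gx\in P\}\subset H\subset
\{g\in SS^{-1}\Omega\colon gx\in P\}.
\]
Hence
\begin{align*}
\Lambda\,|\{(s,g)\in F\times\Omega\colon gx\in P,\ sgx\notin P\}|
&\le\Lambda\per(H)\\
&\le|\{g\in SS^{-1}\Omega\colon gx\in P\cap R\}|.
\end{align*}
Integration in $x$ yields
$\Lambda|\Omega|\per_\mu(P)\le|SS^{-1}\Omega|\,\mu(P\cap R)$. Now let
$\Omega$ run through a left F{\o}lner sequence.
\end{proof}

\begin{thm}\label{T_Cut}
Let a countably infinite amenable group $G$ act minimally on an infinite
compact Hausdorff space~$X$. Let $F\subset G$ be finite with $e\in F$, and
let $\ep>0$. Then there are open sets $O_1,\ldots,O_q\subset X$ such that:
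\begin{enumerate}
\item The sets $FO_1,\ldots,FO_q$ are pairwise disjoint.
\item $\ocap(O_i)<\ep$ for all $i$.
\item $\ocap\big(X\setminus(O_1\cup\cdots\cup O_q)\big)<\ep$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $\Lambda=8/\ep$. Choose a finite set $S\subset G$ with $e\in S$ and
$\Lambda\per(S)\le\ep|S|/4$. Choose $q>2|S|/\ep$, and set
$T=(SS^{-1})^qF$. Only now apply Proposition~\ref{P_Div}, getting a
partition $X_1,\ldots,X_q$ such that $\ocap(X_i)\le2/q$ and such that
$Z=\bigcup_i\partial X_i$ satisfies $\ocap(Z)\le\ep/(4|T|)$.

Set $R_0=X$. For $i=1,\ldots,q$, let $P_i$ be the set given by
Lemma~\ref{L_Cut} for $B=X_i$ and $R=R_{i-1}$, and set
\[
R_i=R_{i-1}\setminus P_i,\qquad D_i=R_{i-1}\cap P_i,\qquad
O_i=\{x\colon Fx\subset D_i\}\setminus T^{-1}Z.
\]
The sets $D_i$ are disjoint, and $O_i\subset FO_i\subset D_i\subset SX_i$.
This gives (1) and~(2).

Call $j$ the color of the points of~$X_j$. By induction on $i$, whether $x$
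lies in $P_i$ or in $R_i$ depends only on the colors of the points $gx$ for
$g\in(SS^{-1})^i$. So whether $Fx\subset D_i$ depends only on the colors of
the points $gx$ for $g\in T$. These are locally constant functions of $x$
off the closed set $T^{-1}Z$. Thus $O_i$ is open.

Suppose $x$ lies in no $O_i$, and that $x\notin R_q\cup T^{-1}Z$. Then
$x\in D_i$ and $sx\notin D_i$ for some $i$ and some $s\in F$. So there is
$j$ such that exactly one of $x$ and $sx$ is in~$P_j$. Since
$\mu(s^{-1}P_j\setminus P_j)=\mu(P_j\setminus s^{-1}P_j)$, we get
\[
\mu\Big(X\setminus\bigcup_iO_i\Big)
\le\mu(R_q)+\mu(T^{-1}Z)+2\sum_{j=1}^q\per_\mu(P_j).
\]
Every point has a color, so Lemma~\ref{L_Cut}(\ref{Cut1}) gives
$\Av_S1_{R_q}\le\ep/4$ everywhere, whence $\mu(R_q)\le\ep/4$. The second
term is at most $\ep/4$ by the choice of~$Z$. By
Lemma~\ref{L_Cut}(\ref{Cut2}), the third is at most
$2\Lambda^{-1}\sum_j\mu(D_j)\le\ep/4$. This proves~(3).
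\end{proof}

\section{Comparison of small sets}\label{S_Comp}

To use Theorem~\ref{T_Cut}, we must pass from smallness in measure to
smallness in the Cuntz order. This section does so in two situations.

\begin{dfn}
For $C\subset X$ and an open set $U\subset X$, write $C\prec U$ if there
are open sets $V_1,\ldots,V_m$ covering $C$ and $s_1,\ldots,s_m\in G$ such
that the sets $s_iV_i$ are disjoint subsets of~$U$ (see~\cite{Kr}). The
action has \emph{comparison of small sets} if for every nonempty open set
$U$ there is $\ep>0$ such that $C\prec U$ for all closed sets $C$ with
$\ocap(C)<\ep$.
\end{dfn}

A group $G$ is \emph{supramenable} if for every nonempty subset
$Z\subset G$ there is a left invariant finitely additive measure $m$ on
all subsets of~$G$, with values in $[0,\infty]$, such that $m(Z)=1$. This
holds if all finitely generated subgroups of $G$ have subexponential
growth~\cite{Rs}.

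In the next proof, points of $C$ bid for points of $U$, as in the auction
method for the assignment problem~\cite{Bt}. Continuous bids are found by
Perron's method, and an action of a free group on $\R$ limits the number of
ties.

\begin{thm}\label{T_Supra}
Let a countably infinite supramenable group $G$ act on a compact Hausdorff
space~$X$. If $C$ is closed, $U$ is open, and $\ocap(C)<\inf_\mu\mu(U)$,
then $C\prec U$. In particular, minimal actions of $G$ have comparison of
small sets.
\end{thm}

\begin{proof}
Apply Lemma~\ref{L_Std}(\ref{Std1}) to $1_C$ and $1_{X\setminus U}$, using a
two sided F{\o}lner set. We get a finite set $S\subset G$ and integers
$k>n$ such that, for all $x\in X$,
\begin{equation}\label{Eq_Deg}
|\{s\in S\colon sx\in U\}|\ge k\qquad\text{and}\qquad
|\{s\in S\colon s^{-1}x\in C\}|\le n.
\end{equation}
Embed the free group $\mathbb F_S$ on the set $S$ in
$\mathrm{PSL}_2(\R)$. Lift the action of each generator $s$ on the
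projective line to an increasing homeomorphism $\sigma_s$ of~$\R$. In the
resulting action of $\mathbb F_S$ on~$\R$, every point stabilizer is both
solvable and free, hence cyclic. Set $\sigma_s(-\infty)=-\infty$.

For $h\colon C\to[-\infty,\infty)$, $s\in S$, and $x\in C$, define
\begin{align*}
T_sh(x)&=\max\big\{\sigma_s^{-1}\sigma_r\big(h(r^{-1}sx)\big)\colon
r\in S\setminus\{s\},\ r^{-1}sx\in C\big\},\\
Th(x)&=\min\{T_sh(x)\colon s\in S,\ sx\in U\},
\end{align*}
with $\max\varnothing=-\infty$. The operator $T$ preserves order and
commutes with pointwise limits of decreasing nets. If $h$ is continuous,
then $T_sh$ and $Th$ are upper semicontinuous, because $C$ is closed and
$U$ is open.

\emph{Step 1: it suffices to find $h\in C(C,\R)$ with $Th<h$.} Given such
$h$, the sets
\[
V_s=\{x\in C\colon sx\in U,\ T_sh(x)<h(x)\}
\]
form a relatively open cover of~$C$. Suppose $sx=rx'$ with $x\in V_s$,
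$x'\in V_r$, and $r\ne s$. Then each of $\sigma_s(h(x))$ and
$\sigma_r(h(x'))$ is strictly less than the other, which is absurd. So the
sets $sV_s$ are disjoint. Choose closed sets $C_s\subset V_s$ which
cover~$C$. The compact sets $sC_s$ have disjoint open neighborhoods in~$U$,
and so $C\prec U$.

\emph{Step 2: Perron's method.} Let
\[
\mathcal H=\{h\in C(C,\R)\colon h>\min(0,Th)\}.
\]
This set contains $1$ and is closed under minima of pairs. Let $g$ be its
pointwise infimum. Suppose $h\in\mathcal H$, $x\in C$, and
$\lambda>\min(0,Th(x))$. Then $\lambda>\min(0,Th)$ on a neighborhood
of~$x$. Take a continuous function $\varphi\colon C\to[0,1]$ supported
there with $\varphi(x)=1$, and set
$h'=(1-\varphi)h+\varphi\min(h,\lambda)$. We have $\min(0,Th)<h'\le h$, so
$h'\in\mathcal H$, and thus $g(x)\le\lambda$. This shows that $g\le Th$ for
all $h\in\mathcal H$. Passing to the limit gives $g\le Tg$.

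If $g$ is identically $-\infty$, then by compactness some $h\in\mathcal H$
is strictly negative. Then $Th<h$, and we are done by Step~1.

\emph{Step 3: $g$ is identically $-\infty$.} Suppose that $g(x)>-\infty$.
Set
\[
Z=\{\gamma\in G\colon\gamma x\in C,\ g(\gamma x)>-\infty\}
\qquad\text{and}\qquad Y=\{\eta\in SZ\colon\eta x\in U\}.
\]
Then $e\in Z$. For $\eta\in Y$, let
\[
\beta(\eta)=\max\{\sigma_s(g(s^{-1}\eta x))\colon
s\in S,\ s^{-1}\eta\in Z\}.
\]
If this maximum is attained at $s$, then the inequality
$g(s^{-1}\eta x)\le T_sg(s^{-1}\eta x)$ shows that it is also attained at
some $r\ne s$. Choose such a pair $s,r$ for each $\eta$. Form a multigraph
$\Gamma$ with vertex set $Z$ and edge set $Y$, in which $\eta$ joins
$s^{-1}\eta$ to $r^{-1}\eta$.

Subdivide each edge $\eta$ at its midpoint. Direct the two halves towards
the midpoint, and label them $s$ and $r$ respectively. Distinct half edges
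at any one vertex or midpoint have distinct labels. So reduced paths spell
reduced words, and the labelling embeds $\pi_1(\Gamma,\gamma)$ in
$\mathbb F_S$ for each $\gamma\in Z$. Give a vertex $\gamma$ the value
$g(\gamma x)$, and give the midpoint of $\eta$ the value $\beta(\eta)$.
Along a half edge labelled $s$, the map $\sigma_s$ carries the initial value
to the final value. So the image of $\pi_1(\Gamma,\gamma)$ fixes the real
number $g(\gamma x)$, and is therefore cyclic.

Thus each component of $\Gamma$ contains at most one cycle. Orient the
edges of a component away from a root if it is a tree, and around and away
from its cycle otherwise. Sending each edge to its head gives an injective
map $Y\to Z$ which takes each $\eta$ to an element of $S^{-1}\eta$. Let $m$
be a left invariant finitely additive measure with $m(Z)=1$. Then
$m(Y)\le1$, and (\ref{Eq_Deg}) gives
\[
k\le\sum_{s\in S}m(Z\cap s^{-1}Y)=\sum_{s\in S}m(sZ\cap Y)\le n\,m(Y)\le n.
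\]
This contradicts $k>n$.
\end{proof}

For other amenable groups we use the following theorem of Glasner and Liu
(Theorem~A(i) of~\cite{GL}). Let $G$ act on a nonempty zero dimensional
compact Hausdorff space, with no assumption of minimality or freeness. If
$P$ and $Q$ are clopen and $\mu(P)<\mu(Q)$ for all $\mu$, then $P$ has a
finite clopen partition whose members have disjoint translates in~$Q$. We
pass to finite dimensional spaces by the usual induction on the dimension
of boundaries.

\begin{prp}\label{P_FinDim}
Every minimal action of a countably infinite amenable group on an infinite,
finite dimensional compact metrizable space $X$ has comparison of small
sets.
\end{prp}

\begin{proof}
Let $d=\dim(X)$, and let $U$ be nonempty and open. Choose disjoint nonempty
open sets $U_0,\ldots,U_d\subset U$, and choose $\ep>0$ such that
$\mu(U_j)>\ep$ for all $j$ and $\mu$. We show, for $j=-1,0,\ldots,d$, that
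every closed set $C$ with $\ocap(C)<\ep$ and $\dim(C)\le j$ satisfies
$C\prec U_0\cup\cdots\cup U_j$. For $j=-1$, the set $C$ is empty.

Let $j\ge0$. By the countable sum theorem, $\dim(GC)\le j$. The separation
theorem then says that every closed subset of $X$ has arbitrarily small open
neighborhoods whose boundaries meet $GC$ in dimension at most $j-1$. (These
are Theorems 1.5.3 and 1.5.13 of~\cite{En}.) Using
Lemma~\ref{L_Std}(\ref{Std2}), choose such neighborhoods $V$ of $C$ and
$V'$ of $X\setminus U_j$ with
\[
\ocap(\overline V)<\ep\qquad\text{and}\qquad\ocap(\overline{V'})<1-\ep.
\]
Define $\omega(x)=\big(1_V(gx),1_{X\setminus V'}(gx)\big)_{g\in G}$. This
is an equivariant map to the right shift on $(\{0,1\}^2)^G$. Let $\Sigma$
be the closure of its range. Let $P,Q\subset\Sigma$ be the clopen sets on
which the first, respectively the second, entry at $e$ is~$1$. By
Lemma~\ref{L_Std}(\ref{Std1}), there is $\Omega$ such that
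$\Av_\Omega1_P<\Av_\Omega1_Q$ on $\omega(X)$. Both sides are locally
constant, so this holds on all of~$\Sigma$. The theorem of Glasner and Liu
now provides a clopen partition $P=\bigsqcup_iP_i$ and $s_i\in G$ such that
the sets $s_iP_i$ are disjoint subsets of~$Q$.

The sets $E_i=\omega^{-1}(P_i)$ cover $C$, and the sets $s_iE_i$ are
disjoint subsets of~$U_j$. The sets $P_i$ depend only on the coordinates in
some finite set $T\subset G$. So the interiors of the sets $E_i$ cover all
of $C$ except possibly the closed set
\[
C'=C\cap T^{-1}(\partial V\cup\partial V').
\]
We have $\dim(C')\le j-1$, so $C'\prec U_0\cup\cdots\cup U_{j-1}$ by
induction. Combining the two covers finishes the induction step.
\end{proof}

\section{The stable rank of crossed products}\label{S_CP}

We now combine the criterion of Section~\ref{S_Large} with the dynamical
results. A minimal action of a countable group is topologically free
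exactly when some point has trivial stabilizer. Following~\cite{Niu}, an
action on $Y$ has \emph{Cuntz comparison of open sets} if there are
$\lambda>0$ and $m\in\N$ with the following property: whenever
$f,w\in C(Y)_+$ satisfy $\mu(\{f>0\})<\lambda\mu(\{w>0\})$ for all $\mu$, we
have $f\precsim w^{\oplus m}$ over $C^*(G,Y)$.

\begin{thm}\label{T_CP}
Let a countably infinite amenable group $G$ act minimally on a compact
Hausdorff space~$X$. Let $Y$ be a topologically free factor of this action,
possibly $X$ itself. Assume one of the following:
\begin{enumerate}
\item\label{CP1} $G$ is supramenable.
\item\label{CP2} $Y$ is metrizable and finite dimensional.
\item\label{CP3} The action on $Y$ has comparison of small sets, or has
Cuntz comparison of open sets.
\end{enumerate}
Then $C^*(G,X)$ has stable rank one.
\end{thm}

The main step works for noncommutative coefficients. As in \cite{AP}
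and~\cite{LN}, we use a small region on which the given element vanishes
to absorb errors. Here Lemma~\ref{L_Pieces} lets one region serve for all
the pieces of Theorem~\ref{T_Cut}.

\begin{prp}\label{P_General}
Let a countably infinite amenable group $G$ act on a unital C*-algebra~$D$.
Let $C(Y)$ be an invariant unital subalgebra of the center of~$D$, with $Y$
infinite and the action on $Y$ minimal. Suppose that $A=C^*(G,D)$ is simple
and finite, and that:
\begin{itemize}
\item[$(*)$]
For every $z\in A_+\setminus\{0\}$ there is $\ep(z)>0$ such that
$f\precsim z$ for all $f\in C(Y)_+$ with $\ocap(\supp f)<\ep(z)$.
\end{itemize}
Then $\tsr(A)=1$.
\end{prp}

\begin{proof}
Let $z\in A_+\setminus\{0\}$. Let $a=\sum_{s\in F}a_su_s$, where
$a_s\in D$, the $u_s$ are the standard unitaries, and $F$ is finite and
symmetric with $e\in F$. Such elements are dense. So, by
Theorem~\ref{T_Crit}, it is enough to write $a=b+c$ with $b\in L_{1,1}$ and
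$c^*c\precsim z$.

By Lemma~\ref{L_Std}, there is a nonempty open set $U\subset Y$ with
$\ocap(F\overline U)<\ep(z)/2$. Choose $d,w\in C(Y)_+$ such that $w\ne0$,
$dw=0$, and $d=1$ off~$U$. Apply Theorem~\ref{T_Cut} to $Y$ and $F$ with
tolerance $\min(\ep(w),\ep(z)/2)$, obtaining $O_1,\ldots,O_q$. The closed set
\[
C=F\overline U\cup\Big(Y\setminus\bigcup_iO_i\Big)
\]
has capacity less than $\ep(z)$. By Lemma~\ref{L_Std}(\ref{Std2}), there is
a continuous function $f\colon Y\to[0,1]$ which is $1$ on a neighborhood
of $C$ and satisfies $\ocap(\supp f)<\ep(z)$. The functions
$\psi_i=(1-f)1_{O_i}$ are continuous, $\supp\psi_i\subset O_i$, and
$f+\sum_i\psi_i=1$. Set $b_i=a\psi_i$ and $c=af$. Then
$a=\sum_ib_i+c$, and $(*)$ gives
\[
c^*c\le\|a\|^2f^2\precsim z\qquad\text{and}\qquad
b_i^*b_i\le\|a\|^2\psi_i^2\precsim w.
\]
Since $C(Y)$ is central in $D$, we have $\varphi a\psi_j=0$ for every
$\varphi\in C(Y)$ which vanishes on $F\supp\psi_j$. This applies to
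$\varphi=\psi_i$ for $i\ne j$. It also applies to $\varphi=1-d$, because
$\supp\psi_j$ is disjoint from $FU$. Hence $b_ib_j=0$ for $i\ne j$, and
$db_j=b_j$. Moreover $\psi_jd=\psi_j$, so $b_jd=b_j$.
Lemma~\ref{L_Pieces} now shows that $\sum_ib_i\in L_{1,1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_CP}]
Let $\pi\colon X\to Y$ be the factor map, and set $A=C^*(G,X)$. Some point
of $Y$ has trivial stabilizer. So $Y$ is infinite, and the points of $X$
with trivial stabilizer are dense. Thus $A$ is simple~\cite{AS}. An
invariant measure gives a tracial state, so $A$ is finite. It remains to
verify $(*)$ for $D=C(X)$.

We use the standard fact (compare~\cite{Kr}) that, for $f,w\in C(X)_+$,
\begin{equation}\label{Eq_DynCu}
\supp f\prec\{w>0\}\quad\text{implies}\quad f\precsim w.
\end{equation}
Indeed, a partition of unity gives $f=\sum_if_i$, where suitable translates
$u_{s_i}f_iu_{s_i}^*$ are orthogonal and supported in $\{w>0\}$. Then
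$f\precsim\bigoplus_if_i\sim\sum_iu_{s_i}f_iu_{s_i}^*\precsim w$.

Let $z\in A_+\setminus\{0\}$. We first find a nonzero $w\in C(Y)_+$ with
$w\precsim z$. Let $E\colon A\to C(X)$ be the canonical conditional
expectation. It is faithful, so we may assume that $\|E(z)\|=1$. Choose a
finite sum $z'=\sum_{s\in F}z_su_s$ with $\|z-z'\|<\frac14$. Choose $x\in X$
with trivial stabilizer and $E(z)(x)>\frac12$. There is a continuous function
$\varphi\colon X\to[0,1]$ with $\varphi(x)=1$ and $\varphi u_s\varphi=0$ for
$s\in F\setminus\{e\}$. Then $\varphi z'\varphi=\varphi E(z')\varphi$, so
$\|\varphi z\varphi-\varphi E(z)\varphi\|<\frac12$. Hence the nonzero
function $v=(\varphi E(z)\varphi-\frac12)_+$ satisfies
$v\precsim\varphi z\varphi\precsim z$.

Set $V=\{v>0\}$, and choose a finite set $K\subset G$ with $K^{-1}V=X$.
Choose a nonempty open set $W\subset Y$ such that the sets $kW$, for
$k\in K$, are disjoint. The sets $\pi^{-1}(W)\cap k^{-1}V$ show that
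$\pi^{-1}(W)\prec V$. By~(\ref{Eq_DynCu}), any nonzero $w\in C(Y)_+$
supported in $W$ satisfies $w\precsim v\precsim z$.

If the action on $Y$ has comparison of small sets, apply that property to
$\{w>0\}$ and use~(\ref{Eq_DynCu}) to get~$(*)$. By Theorem~\ref{T_Supra}
and Proposition~\ref{P_FinDim}, this also covers cases (\ref{CP1})
and~(\ref{CP2}). Finally, suppose the action on $Y$ has Cuntz comparison of
open sets, with constants $\lambda$ and~$m$. Lemma~\ref{L_Std}(\ref{Std3})
gives a nonzero $w_0\in C(Y)_+$ with $w_0^{\oplus m}\precsim w$. Then $(*)$
holds with $\ep(z)=\lambda\inf_\mu\mu(\{w_0>0\})$.
\end{proof}

\begin{cor}\label{C_Simple}
Let a countably infinite amenable group $G$ act on a compact Hausdorff
space~$X$, and suppose that $C^*(G,X)$ is simple. If the finitely generated
subgroups of $G$ have subexponential growth, or if $X$ is metrizable and
finite dimensional, then $C^*(G,X)$ has stable rank one.
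\end{cor}

\begin{proof}
The action is minimal and topologically free by~\cite{AS}. Take $Y=X$ in
Theorem~\ref{T_CP}.
\end{proof}

\begin{exa}
Let $G$ be a group of intermediate growth, such as the first Grigorchuk
group. Then every minimal topologically free action of $G$ has a crossed
product of stable rank one. The mean dimension may be infinite, and the
space may be connected or nonmetrizable.
\end{exa}

\begin{exa}\label{E_Allo}
Joseph~\cite{Js} constructed minimal topologically free Cantor actions of
amenable wreath products in which the fixed point set of some $s\ne e$ has
positive invariant measure. No action with this property has the URP,
because $s$ moves most levels of a sufficiently invariant tower off
themselves. The crossed products of Joseph's actions were analyzed
in~\cite{GGGKN} by methods specific to them. Theorem~\ref{T_CP}(\ref{CP2})
gives stable rank one for all minimal topologically free Cantor actions of
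countably infinite amenable groups, and for all minimal extensions of such
actions.
\end{exa}

The proof of Theorem~\ref{T_Supra} breaks down when $G$ has a nonempty
paradoxical subset, and we have not been able to answer the following
question.

\begin{qst}\label{Q}
Does every minimal action of a countably infinite amenable group on a
compact Hausdorff space have comparison of small sets?
\end{qst}

By Theorem~\ref{T_CP}(\ref{CP3}), a positive answer would give stable rank
one for every simple crossed product $C^*(G,X)$ by such a group.

\end{document}
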